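\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nume}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Balanced spanning trees in random geometric graphs]{A short proof of the sharp threshold for balanced spanning trees in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a rooted tree \emph{balanced} if vertices at equal depth have equally many children.
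Espuny D\'iaz, Lichev, Mitsche and Wesolek proved that the balanced trees of height $h$ whose internal vertices have between $2$ and $o(h/\log h)$ children all appear as spanning trees of the random geometric graph $\cG(n,r,d)$ at the sharp threshold $\sqrt d/(2h)$.
We give a short proof of this theorem which needs no upper bound on the degrees.
The embedding is obtained by listing the points along a path through the cube, placing a few vertices greedily, and matching all the others in order.
\end{abstract}

\maketitle

\section{Introduction}

Choose $n$ independent uniform points in $[0,1]^d$, and join every two of them which lie within Euclidean distance $r$.
The result is the \emph{random geometric graph} $\cG(n,r,d)$, a model going back to the work of Gilbert~\cite{Gil61} on communication networks; the standard reference is the monograph of Penrose~\cite{Pen03}.
This note concerns the radius at which $\cG(n,r,d)$ starts to contain a prescribed spanning tree.
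For balanced trees, this radius was found by Espuny D\'iaz, Lichev, Mitsche and Wesolek~\cite{ELMW}, and our purpose is to give a simpler proof of their theorem.

\subsection{Sharp thresholds in random geometric graphs}

An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$.
A property preserved by adding edges has \emph{sharp threshold} $r^*$ if, for each fixed $\eps\in(0,1)$, the graph $\cG(n,r,d)$ a.a.s.\ has the property when $r\ge(1+\eps)r^*$ and a.a.s.\ lacks it when $r\le(1-\eps)r^*$.
Goel, Rai and Krishnamachari~\cite{GRK05} showed that every such property emerges within a short interval of radii.
Locating this interval, however, requires an argument specific to the property.

\subsection{Earlier work on spanning trees}

Connectivity, which every spanning tree requires, arrives at a radius of order $(\log n/n)^{1/d}$; see~\cite{Pen03}.
For $d\ge2$, Hamilton cycles, and hence spanning paths, have the same sharp threshold as connectivity~\cite{BBKMW11,DMP07,MPW11}.
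Shallow trees need much more.
A spanning tree of height $h$ has to link points near opposite corners of the cube by at most $2h$ edges, which forces $r\ge(1-o(1))\sqrt d/(2h)$.
The theorem of~\cite{ELMW} says that, for a wide class of balanced trees, this is the only obstruction.

Two later papers recover special cases of that theorem.
Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS} confirmed a conjecture from~\cite{ELMW} by showing that, for $3\le\Delta=n^{o(1)}$, the sharp threshold for containing all spanning trees of maximum degree at most $\Delta$ is $\sqrt d\log(\Delta-1)/(2\log n)$.
Their statement gives the right constant for complete $s$-ary trees, though not, for example, when the number of children alternates between $2$ and $3$ from layer to layer.
Espuny D\'iaz~\cite{Esp26} observed that, in dimension one, the case of complete $s$-ary trees also follows from their known bandwidth (for which see Smithline~\cite{Smi95}).

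\subsection{Main results}

Given a rooted tree $T$, we write $|T|$ for its number of vertices and $V_i$ for its $i$-th \emph{layer}, the set of vertices at distance $i$ from the root.
The \emph{height} of $T$ is the index $h$ of the last non-empty layer.
We call $T$ \emph{balanced} if there are integers $s_1,\ldots,s_h$ such that each vertex of $V_{i-1}$ has exactly $s_i$ children.
A balanced tree is \emph{branching} if $s_i\ge2$ for all $i$, and it is a \emph{balanced $M$-tree} if $2\le s_i\le M$ for all $i$.
The dimension $d$ is always fixed, $\log$ is the natural logarithm, and limits are taken as $h\to\infty$ unless we say otherwise.

\begin{theorem}[Espuny D\'iaz, Lichev, Mitsche and Wesolek~\cite{ELMW}]\label{thm:original}
Suppose that\/ $2\le M=M(h)=o(h/\log h)$ and that, for each\/ $h$, we are given a balanced\/ $M$-tree\/ $T_h$ of height\/ $h$.
Then the containment of\/ $T_h$ in\/ $\cG(|T_h|,r,d)$ has sharp threshold\/ $\sqrt d/(2h)$.
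\end{theorem}

The parameter $M$ plays no part in our argument, so we obtain the following.

\begin{theorem}\label{thm:unbounded}
The conclusion of Theorem~\ref{thm:original} holds whenever each\/ $T_h$ is a branching balanced tree of height\/ $h$.
\end{theorem}

The full result in~\cite[Theorem~7]{ELMW} treats all balanced $M$-trees of height $h$ at once.
We prove the corresponding simultaneous form of Theorem~\ref{thm:unbounded}, with explicit error terms, as Theorem~\ref{thm:main}.

\subsection{Outline of the proof}

We list the points as $x_1,\ldots,x_n$ along a path which snakes through a fine grid.
We list the vertices of the tree as $v_1,\ldots,v_n$ so that each subtree hanging below the first $O(\log h)$ layers occupies an interval.
The map $v_i\mapsto x_i$ then makes all edges short, except for those meeting the first layers.
To shorten these as well, we slide each $v_i$ from $x_i$ towards the center of the cube, by a proportion depending on its depth.
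Almost all vertices lie in the last $O(\log h)$ layers and are not moved.
The few that do move are greedily given points near their new positions, and the remaining vertices are matched to the remaining points in order.
As few entries have been removed from either list, each of the latter vertices lands close to where it started.

Keeping a small separator at the center and sending the pieces outwards along straight segments is the strategy of Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS}, whose proof is the closest to ours.
In one dimension, this idea already underlies the bandwidth bound of B\"ottcher, Pruessmann, Taraz and W\"urfl~\cite{BPTW10}.
Filling a grid along a path of cells is also a familiar device, mentioned for random trees at the end of~\cite{ADILS}.
Our lower bound is the diameter argument of~\cite{ELMW}.

The simplification lies in how every point gets used exactly once.
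In~\cite{ELMW}, one layer is spread perfectly evenly by a recursion over nested tessellations, and Hall's theorem completes the embedding; the divisibility needed for the recursion is the source of the bound on $M$.
In~\cite{ADILS}, the cells are filled from the outside in, each with a neighbor which takes its overflow.
Chains of small balls and a random two-coloring of the points provide reserves, and one has to show that these never run out.
Here, a single order-preserving bijection takes the place of these constructions.

\section{Auxiliary results}\label{sec:aux}

The only result we quote is the following case of Chernoff's inequality (see~\cite[Theorem~2.1]{JLR}).

\begin{lemma}\label{lem:chernoff}
A binomial random variable with mean\/ $\mu$ is smaller than\/ $\mu/2$ with probability at most\/ $\nume^{-\mu/8}$.
\end{lemma}

For a positive integer $\ell$, partition $[0,1]$ into $\ell$ intervals of length $1/\ell$.
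Their products partition $[0,1]^d$ into $\ell^d$ \emph{cells} of diameter $\sqrt d/\ell$.
For real $m>0$, we call a set $\cX\subseteq[0,1]^d$ \emph{$(\ell,m)$-dense} if it has at least $m$ points in every cell.

\begin{lemma}\label{lem:order}
Every\/ $(\ell,m)$-dense set of\/ $n$ points can be listed as\/ $x_1,\ldots,x_n$ so that\/ $\lVert x_i-x_j\rVert\le2\sqrt d/\ell$ whenever\/ $|i-j|\le m$.
\end{lemma}

\begin{proof}
The cells can be ordered so that consecutive ones touch: by induction on $d$, go through the $\ell$ parallel slabs in turn, using alternately the $(d-1)$-dimensional order and its reverse.
List the points cell by cell in this order.
If $|i-j|\le m$, then fewer than $m$ points are listed strictly between $x_i$ and $x_j$, so their cells are equal or consecutive.
\end{proof}

\section{Embedding balanced trees}\label{sec:proof}

For a finite set $\cX\subseteq[0,1]^d$, let $G(\cX,r,d)$ be the graph on $\cX$ whose edges are the pairs at distance at most $r$.
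Take one infinite sequence $X_1,X_2,\ldots$ of independent uniform points of $[0,1]^d$ (almost surely distinct), and put $G_n\coloneqq G(\{X_1,\ldots,X_n\},r,d)$.
This realizes the graphs $\cG(n,r,d)$ for all $n$ on a common probability space.

\begin{theorem}\label{thm:main}
Fix a positive integer\/ $d$, let\/ $r=r(h)>0$, and put\/ $r^*\coloneqq\sqrt d/(2h)$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item\label{item:lower} If\/ $r<\bigl(1-\frac{2}{h^2}\bigr)r^*$, then a.a.s.\ no branching balanced tree\/ $T$ of height\/ $h$ is contained in\/ $G_{|T|}$.
\item\label{item:upper} If\/ $r\ge\bigl(1+\frac{6d\log h}{h}\bigr)r^*$, then a.a.s.\ every branching balanced tree\/ $T$ of height\/ $h$ is contained in\/ $G_{|T|}$.
\end{enumerate}
\end{theorem}

Both error terms tend to $0$, so this implies~\cite[Theorem~7]{ELMW} as well as Theorems~\ref{thm:original} and~\ref{thm:unbounded}.
The embedding comes from a deterministic statement, which is no harder to prove for general graphs than for trees.

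\begin{theorem}\label{thm:deterministic}
Let\/ $\ell$ and\/ $t$ be positive integers and let\/ $m>0$.
Let\/ $H$ be a graph on\/ $n$ vertices with a set\/ $S\subseteq V(H)$ such that
\begin{enumerate}[label=$(\mathrm{P}\arabic*)$]
\item\label{P1} each component of\/ $H-S$ has at most\/ $m$ vertices, and
\item\label{P2} at most\/ $m$ vertices\/ $v$ of\/ $H$ satisfy\/ $\dist_H(v,S)<t$.
\end{enumerate}
If\/ $\cX$ is an\/ $(\ell,m)$-dense set of\/ $n$ points and\/ $r\ge\sqrt d/(2t)+6\sqrt d/\ell$, then\/ $G(\cX,r,d)$ contains a copy of\/~$H$.
\end{theorem}

\begin{proof}
Put $\delta\coloneqq2\sqrt d/\ell$ and $[n]\coloneqq\{1,\ldots,n\}$, and let $c$ be the center of $[0,1]^d$.
List $\cX$ as $x_1,\ldots,x_n$ according to Lemma~\ref{lem:order}, and list $V(H)$ as $v_1,\ldots,v_n$ so that each component of $H-S$ occupies an interval.
Define the \emph{target} of $v_i$ to be
\[
y_i\coloneqq c+\lambda_i(x_i-c)\in[0,1]^d,\qquad\text{where}\quad\lambda_i\coloneqq\min\{\dist_H(v_i,S)/t,\,1\}.
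\]

First, adjacent vertices have nearby targets.
Indeed, let $v_iv_j$ be an edge with $\lambda_j\le\lambda_i$, so that $0\le\lambda_i-\lambda_j\le1/t$.
Either $\lambda_j=0$, or both ends lie in one component of $H-S$, in which case $|i-j|\le m$ by~\ref{P1} and thus $\lVert x_i-x_j\rVert\le\delta$.
Since $\lVert x_i-c\rVert\le\sqrt d/2$, in both cases
\begin{equation}\label{eq:edge}
\lVert y_i-y_j\rVert=\lVert(\lambda_i-\lambda_j)(x_i-c)+\lambda_j(x_i-x_j)\rVert\le\frac{\sqrt d}{2t}+\delta.
\end{equation}

Second, there is a permutation $\pi$ of $[n]$ such that
\begin{equation}\label{eq:round}
\lVert x_{\pi(i)}-y_i\rVert\le\delta\qquad\text{for all }i\in[n].
\end{equation}
To find it, let $I\coloneqq\{i:\lambda_i<1\}$.
By~\ref{P2} we have $|I|\le m$, and every cell has at least $m$ points.
Hence we can choose distinct indices $\pi(i)$, for $i\in I$, such that $x_{\pi(i)}$ lies in the cell containing $y_i$.
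This gives~\eqref{eq:round} for $i\in I$.
Extend $\pi$ by the increasing bijection from $[n]\setminus I$ to $[n]\setminus\pi(I)$.
The $a$-th smallest element of either set lies between $a$ and $a+m$, so $|\pi(i)-i|\le m$ for all $i\notin I$.
As $y_i=x_i$ for these $i$, Lemma~\ref{lem:order} gives~\eqref{eq:round} for them too.

By~\eqref{eq:edge} and~\eqref{eq:round}, the bijection $v_i\mapsto x_{\pi(i)}$ sends adjacent vertices to points at distance at most $\sqrt d/(2t)+3\delta\le r$.
\end{proof}

It remains to check the hypotheses for random points and balanced trees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell\coloneqq h^2$ and $k\coloneqq\lceil\log_2(2\ell^d)\rceil$, and take $h$ large enough that $h>2k$.
The number of points among $X_1,\ldots,X_n$ in a given cell is binomial with mean $n/\ell^d\ge2\cdot2^{-k}n$.
By Lemma~\ref{lem:chernoff} and a union bound, the probability that $\{X_1,\ldots,X_n\}$ fails to be $(\ell,2^{-k}n)$-dense for some $n\ge2^h$ is at most
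\[
\ell^d\sum_{n\ge2^h}\nume^{-n/(8\ell^d)}=O\Bigl(h^{4d}\,\nume^{-2^h/(8h^{2d})}\Bigr)=o(1).
\]
Assume from now on that there is no such failure.
Let $T$ be any branching balanced tree of height $h$, and put $n\coloneqq|T|\ge2^h$.

For~\ref{item:lower}, note that two opposite corner cells contain vertices of $G_n$, and these are at distance at least $(1-2/\ell)\sqrt d$.
A copy of $T$ in $G_n$ would be spanning, so it would join them by a path with at most $2h$ edges.
This requires $2hr\ge(1-2/\ell)\sqrt d$, that is, $r\ge(1-2/h^2)r^*$.

For~\ref{item:upper}, we apply Theorem~\ref{thm:deterministic} to $T$ with
\[
S\coloneqq V_0\cup\dots\cup V_{k-1},\qquad m\coloneqq2^{-k}n,\qquad t\coloneqq h-2k.
\]
The forest $T-S$ has $|V_k|\ge2^k$ components, all of the same size, which gives~\ref{P1}.
Every vertex at distance less than $t$ from $S$ lies in $V_0\cup\dots\cup V_{h-k}$, and each layer is at least twice as large as the previous one, so~\ref{P2} follows from
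\[
\sum_{i=0}^{h-k}|V_i|\le2^{-k}\sum_{i=0}^{h-k}|V_{i+k}|\le m.
\]
Therefore $G_n$ contains $T$ as soon as $r$ is at least
\[
\frac{\sqrt d}{2(h-2k)}+\frac{6\sqrt d}{h^2}=\left(1+\frac{2k}{h-2k}+\frac{12}{h}\right)r^*.
\]
Since $2k=(4/\log2+o(1))\,d\log h$ and $4/\log 2<6$, this proves~\ref{item:upper}.
\end{proof}

\begin{remark}
The algorithmic and deterministic results of~\cite{ELMW} are recovered as well.
The embedding is found in polynomial time, since it takes only sorting and breadth-first search.
The point sets in~\cite[Theorem~8]{ELMW} have at least $n/\ell^d-n^{2/3}$ points in each cell, for some $\ell=O(h^3)$ with $\sqrt d/\ell<\eps r^*/8$.
For large $h$ they are thus $(\ell,2^{-k}n)$-dense, where again $k\coloneqq\lceil\log_2(2\ell^d)\rceil=O(\log h)$.
With $S$, $m$ and $t$ as above, Theorem~\ref{thm:deterministic} embeds $T$ at radius $(1+3\eps/4+o(1))r^*\le(1+\eps)r^*$, which is the conclusion of that theorem.
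\end{remark}

\section{Extensions and final remarks}

\subsection{Other norms and distributions}

For any norm on $\mathbb R^d$, the diameter $D$ of $[0,1]^d$ is attained by two opposite corners, each cell has diameter $D/\ell$, and every point of the cube is within $D/2$ of the center.
We used nothing else about the Euclidean norm, so Theorem~\ref{thm:main} holds with $r^*=D/(2h)$; for the $\ell_p$ norms, this threshold was noted in~\cite{ELMW}.
Moreover, Theorem~\ref{thm:deterministic} asks only for a lower bound on the number of points in each cell.
The threshold is therefore unchanged if the points are drawn from any fixed density on $[0,1]^d$ which is bounded away from zero: it suffices to increase $k$ by a constant.

\subsection{Trees of bounded degree}

Theorem~\ref{thm:deterministic} also gives a short proof of the upper bound on the threshold in~\cite{ADILS}.
Here limits are taken as $n\to\infty$.

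\begin{corollary}[Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS}]
Fix\/ $d\ge1$ and\/ $\eps>0$, and let\/ $3\le\Delta=n^{o(1)}$.
If\/ $r\ge(1+\eps)\sqrt d\log(\Delta-1)/(2\log n)$, then a.a.s.\ $\cG(n,r,d)$ contains every tree with\/ $n$ vertices and maximum degree at most\/ $\Delta$.
\end{corollary}

\begin{proof}
Let $h\coloneqq\log n/\log(\Delta-1)$, a real number tending to infinity, and put
\[
\ell\coloneqq\lceil h^2\rceil,\qquad m\coloneqq n/(2\ell^d),\qquad t\coloneqq\lfloor h-\log_2(12\ell^{2d})\rfloor=(1-o(1))h.
\]
As $\ell=O(\log^2n)$, Lemma~\ref{lem:chernoff} and a union bound show that the point set is a.a.s.\ $(\ell,m)$-dense.

Take any tree as in the statement and root it.
While more than $m$ vertices remain, choose a deepest vertex whose current subtree has more than $m$ vertices, and delete that subtree.
The set $S$ of chosen vertices satisfies~\ref{P1}, and $|S|\le n/m=2\ell^d$.
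At most $1+\Delta\sum_{i=0}^{t-1}(\Delta-1)^i\le3(\Delta-1)^t$ vertices lie within distance $t$ of a given vertex, so~\ref{P2} follows from
\[
3|S|(\Delta-1)^t\le6\ell^dn(\Delta-1)^{t-h}\le6\ell^dn\,2^{t-h}\le m.
\]
Finally, $\sqrt d/(2t)+6\sqrt d/\ell=(1+o(1))\sqrt d/(2h)\le r$ for large $n$, and Theorem~\ref{thm:deterministic} applies.
\end{proof}

\end{document}
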